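\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Tm}{\sqrt{-\Delta+m^2}\,}
\newcommand{\Tz}{\sqrt{-\Delta}\,}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title{{\bf Well-Posedness for Critical Semi-Relativistic\\ Hartree Equations by Finite Differences}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Lenzmann's well-posedness theorems for the equation $i\partial_t u=\sqrt{-\Delta+m^2}\,u+F(u)$ on $\RR^3$, with a Hartree term $F(u)$ of Coulomb or Yukawa type. The proof covers all $H^s$ with $s\geq 1/2$, global existence below the ground state threshold, and external potentials. Every Sobolev estimate for $F$ is deduced from one $L^2$-bound by taking finite differences, and that bound follows from the inequalities of Cauchy--Schwarz and Kato. No fractional Leibniz rule, Sobolev inequality, space-time estimate or regularization of solutions is used.
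\end{abstract}

\section{Introduction}\label{sec-intro}

The subject of this paper is the evolution equation
\begin{equation}\label{eq-intro}
i\partial_t u=\Tm u+\lambda\Big(\frac{e^{-\mu|x|}}{|x|}\ast|u|^2\Big)u,\qquad x\in\RR^3,
\end{equation}
with $m,\mu\geq0$ and $\lambda\in\RR$. For $\mu=0$ and $\lambda<0$ it governs the mean-field dynamics of a boson star \cite{ES07,LY87}. Lenzmann \cite{Len07} proved that \eqref{eq-intro} is locally well-posed in $H^s(\RR^3)$ for $s\geq1/2$, and that solutions are global if $\lambda\geq0$, or if $\lambda<0$ and
\begin{equation}\label{eq-cond}
\|u(0)\|_2^2<\|Q\|_2^2,
\end{equation}
where $Q$ is a ground state of the massless Coulomb problem. He also allowed a large class of external potentials. Above the threshold \eqref{eq-cond}, blow-up can occur \cite{FL07}. Our aim is a simpler proof of the results of \cite{Len07}, with the same hypotheses and conclusions.

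The main difficulty is to show that the nonlinearity acts on $H^{1/2}$. In \cite{Len07} this is done with a fractional Leibniz rule that admits $L^\infty$-factors, combined with Mikhlin's theorem, bounds for Bessel kernels, and the weak Young, Sobolev and Kato inequalities. The theory has since been extended to other kernels and dimensions, by Cho and Ozawa \cite{CO06} among others. The Leibniz rule remains the basic tool in later treatments of the nonlinearity, such as \cite[Lemma 2.2]{CHS16} and the recent and very general one by Breteaux, Faupin and Grasselli \cite[Section 3.3]{BFG25}. Herr and Lenzmann \cite{HL14} take a different route in the Coulomb case and reach $s>1/4$ by Strichartz estimates in $X^{s,b}$-spaces.

Our method is as follows. Consider the trilinear map behind the nonlinearity. Its $L^2$-norm is bounded by the $L^2$-norm of \emph{any one} of its arguments, times the $\dot H^{1/2}$-norms of the other two. The map also commutes with translations. So a finite difference of its value splits into terms in which the difference falls on an argument, and we measure that argument in $L^2$. Since Sobolev norms are weighted integrals of $L^2$-norms of differences, the $H^s$-estimates follow. They are linear in the highest norm, so higher regularity needs no induction. After the linear flow is factored out, \eqref{eq-intro} becomes an ordinary differential equation in the energy space, and the energy can be differentiated directly.

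The ingredients have well-known origins. The Cauchy--Schwarz step is the one that bounds the exchange term by the direct term in Hartree--Fock theory, and Kato's inequality is already central in \cite{Len07}. Differences are the classical tool for estimating products in Besov spaces (see \cite{Tri83}), and they were applied to local nonlinearities in Schr\"odinger equations in, e.\,g., \cite{CW90}. The abstract local theory goes back to Segal \cite{Seg63}. That conservation laws can be derived without approximating the solution was pointed out by Ozawa \cite{Oza06}. For the ground state we follow the scheme of Weinstein \cite{Wei83}, with compactness from rearrangement as in \cite{Lie77,LY87}. We do not claim the $H^s$-estimates themselves as new. The contribution is their derivation in Lemmas \ref{lem-half} and \ref{lem-s}, and the short complete proof that results.

The paper has three further parts.
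\begin{itemize}
\item Section \ref{sec-main} states the four theorems of \cite{Len07}.
\item Section \ref{sec-proofs} proves them.
\item Appendix \ref{sec-app} verifies two standard facts about fractional Sobolev norms and constructs the ground state. No result of \cite{Len07} is used anywhere.
\end{itemize}

\subsubsection*{Notation}

All function spaces are over $\RR^3$. The norm of $L^p$ is $\|\cdot\|_p$, and the scalar product $\langle\cdot,\cdot\rangle$ of $L^2$ is antilinear in its first entry. We put
\[
[u]_s:=\|(-\Delta)^{s/2}u\|_2,\qquad [u]:=[u]_{1/2},
\]
so that $\|u\|_2+[u]_s$ is an equivalent norm on $H^s$ for $s>0$. The Coulomb potential and Coulomb energy of $|u|^2$ are
\[
\Phi_u:=|x|^{-1}\ast|u|^2,\qquad D(u):=\int\Phi_u|u|^2\,dx .
\]
For $h\in\RR^3$ we write $\tau_hf:=f(\cdot+h)$ and $\delta_h:=\tau_h-1$. Constants implied by $\lesssim$ depend only on $s$ and on the parameters and potential in the equation.

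\section{Main Results}\label{sec-main}

Fix $m\geq0$, $\mu\geq0$ and $\lambda\in\RR$. With
\[
W(x):=\frac{e^{-\mu|x|}}{|x|},\qquad F(u):=\lambda(W\ast|u|^2)u,
\]
the Cauchy problem reads
\begin{equation}\label{eq-ivp}
i\partial_tu=\Tm u+F(u),\qquad u(0)=u_0 .
\end{equation}
The proofs use only that $W$ is even and that $0\leq W(x)\leq|x|^{-1}$.

\subsection{Local Well-Posedness}

\begin{theorem}\label{th-lwp}
For each $u_0\in H^{1/2}$, problem \eqref{eq-ivp} has a unique maximal solution
\[
u\in C^0\big([0,T);H^{1/2}\big)\cap C^1\big([0,T);H^{-1/2}\big),\qquad 0<T\leq\infty .
\]
If $T<\infty$, then $\|u(t)\|_{H^{1/2}}\to\infty$ as $t\uparrow T$. The solution depends continuously on the datum: for $T_1<T$, all data near $u_0$ have solutions on $[0,T_1]$, and the solution map into $C^0([0,T_1];H^{1/2})$ is continuous.
\end{theorem}

\subsection{Global Well-Posedness}

Let $\lambda<0$. As in \cite[Appendix A.2]{Len07}, a \emph{ground state} is a strictly positive solution $Q\in H^{1/2}$ of
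\begin{equation}\label{eq-Q}
\Tz Q+\lambda\Phi_QQ=-Q
\end{equation}
at which the following infimum is attained:
\begin{equation}\label{eq-K}
K:=\inf_{0\neq u\in H^{1/2}}\KK(u),\qquad \KK(u):=\frac{[u]^2\,\|u\|_2^2}{D(u)} .
\end{equation}

\begin{theorem}\label{th-gwp}
In Theorem \ref{th-lwp} one has $T=\infty$ in each of the following cases:
\begin{enumerate}
\item[i)] $\lambda\geq0$;
\item[ii)] $\lambda<0$ and $\|u_0\|_2^2<\|Q\|_2^2$, where $Q$ is a ground state.
\end{enumerate}
For $\lambda<0$ ground states exist, and all of them satisfy $\|Q\|_2^2=\frac{2K}{|\lambda|}>\frac{4}{\pi|\lambda|}$.
\end{theorem}

\begin{remark}
Uniqueness of $Q$ up to translations is the subject of the recent preprint \cite{CGWY26}. It is not needed here.
\end{remark}

\subsection{Higher Regularity}

\begin{theorem}\label{th-reg}
Let $s\geq1/2$. Theorems \ref{th-lwp} and \ref{th-gwp} remain true for data $u_0\in H^s$, with the pair $(H^s,H^{s-1})$ in place of $(H^{1/2},H^{-1/2})$ in Theorem \ref{th-lwp}.
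\end{theorem}

\subsection{External Potentials}

The last result concerns the problem
\begin{equation}\label{eq-ivpV}
i\partial_tu=\big(\Tm+V\big)u+F(u),\qquad u(0)=u_0 .
\end{equation}

\begin{assumption}\label{ass-V}
The potential is a sum $V=V_++V_-$ of real measurable functions, where $0\leq V_+\in L^1_{\mathrm{loc}}$ and, for some $0\leq a<1$ and $b\geq0$,
\[
|\langle u,V_-u\rangle|\leq a[u]^2+b\|u\|_2^2\qquad\text{for all }u\in H^{1/2}.
\]
\end{assumption}

The operator in \eqref{eq-ivpV} is understood as a form sum. The energy space is the Hilbert space
\[
X:=\{u\in H^{1/2}:V_+^{1/2}u\in L^2\},\qquad \|u\|_X^2:=\|u\|_{H^{1/2}}^2+\|V_+^{1/2}u\|_2^2,
\]
and $X^*$ denotes its dual.

\begin{theorem}\label{th-V}
Under Assumption \ref{ass-V}, Theorem \ref{th-lwp} holds for \eqref{eq-ivpV} with $(X,X^*)$ in place of $(H^{1/2},H^{-1/2})$. The solution is global in each of the following cases:
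\begin{enumerate}
\item[i)] $\lambda\geq0$;
\item[ii)] $\lambda<0$ and $\|u_0\|_2^2<(1-a)\|Q\|_2^2$.
\end{enumerate}
\end{theorem}

\section{Proof of the Main Results}\label{sec-proofs}

We rely on two standard facts, both verified in Appendix \ref{app-calc}. The first is Kato's inequality
\begin{equation}\label{eq-kato}
\Phi_u(x)\leq\frac\pi2[u]^2\qquad\text{for all }x\in\RR^3,\ u\in H^{1/2}.
\end{equation}
The second is a form of Plancherel's theorem. If $s>0$ and $n>s$ is an integer, there is a constant $0<c_{n,s}<\infty$ such that
\begin{equation}\label{eq-diff}
\int_{\RR^3}\|\delta_h^nf\|_2^2\,\frac{dh}{|h|^{3+2s}}=c_{n,s}[f]_s^2\qquad\text{for all }f\in L^2,
\end{equation}
where the two sides may be infinite.

\subsection{Proof of Theorem \ref{th-lwp} (Local Well-Posedness)}\label{sec-lwp}

We have $F(u)=\lambda J(u,u,u)$ with the real-trilinear map
\[
J(u_1,u_2,u_3):=\big(W\ast(u_1\overline{u_2})\big)u_3 .
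\]

\subsubsection*{Step 1: Estimating the Nonlinearity}

\begin{lemma}\label{lem-half}
Let $u_1,u_2,u_3\in H^{1/2}$. Then
\begin{align}
\|J(u_1,u_2,u_3)\|_2&\leq\frac\pi2\,\|u_j\|_2\prod_{k\neq j}[u_k]\qquad\text{for each }j=1,2,3,\label{eq-L2}\\
[J(u_1,u_2,u_3)]&\leq\frac{3\pi}2\,[u_1][u_2][u_3].\label{eq-half}
\end{align}
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives the pointwise bound
\begin{equation}\label{eq-cs}
|W\ast(u_1\overline{u_2})|^2\leq\Phi_{u_1}\Phi_{u_2},
\end{equation}
and hence $\|J(u_1,u_2,u_3)\|_2^2\leq\int\Phi_{u_1}\Phi_{u_2}|u_3|^2$. For $j=3$, apply \eqref{eq-kato} to both potentials. For $j=1$, apply it to one potential at a time, with Fubini's theorem in between:
\[
\int\Phi_{u_1}\Phi_{u_2}|u_3|^2
\leq\frac\pi2[u_2]^2\int\Phi_{u_1}|u_3|^2
=\frac\pi2[u_2]^2\int\Phi_{u_3}|u_1|^2
\leq\frac{\pi^2}4[u_2]^2[u_3]^2\|u_1\|_2^2 .
\]
The case $j=2$ is symmetric. This proves \eqref{eq-L2}.

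Since $\tau_hJ(u_1,u_2,u_3)=J(\tau_hu_1,\tau_hu_2,\tau_hu_3)$, we have
\begin{equation}\label{eq-tel}
\delta_hJ(u_1,u_2,u_3)=J(\delta_hu_1,u_2,u_3)+J(\tau_hu_1,\delta_hu_2,u_3)+J(\tau_hu_1,\tau_hu_2,\delta_hu_3).
\end{equation}
Estimate the $j$-th term by \eqref{eq-L2} with the index $j$. As $[\tau_hu]=[u]$, the result is
\[
\|\delta_hJ(u_1,u_2,u_3)\|_2\leq\frac\pi2\sum_{j=1}^3\|\delta_hu_j\|_2\prod_{k\neq j}[u_k].
\]
Taking the norm in $L^2(|h|^{-4}dh)$ and using \eqref{eq-diff} with $n=1$, $s=1/2$, we obtain \eqref{eq-half}.
\end{proof}

\subsubsection*{Step 2: Conclusion}

We carry out this step in a setting that also covers Theorems \ref{th-reg} and \ref{th-V}. Let $A$ be a self-adjoint operator on $L^2$ with $A+c\geq1$ for some constant $c$. Let $\HH^\sigma$, $\sigma\in\RR$, be the associated scale of Hilbert spaces, with norms $\|(A+c)^\sigma u\|_2$. By the spectral theorem, $e^{-itA}$ is a strongly continuous unitary group on each $\HH^\sigma$, whose generator $-iA$ has domain $\HH^{\sigma+1}$. Fix $s\geq1/2$, put $Y:=\HH^s$, and suppose that
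\begin{equation}\label{eq-H}
Y\hookrightarrow H^{1/2}\qquad\text{and}\qquad
\|J(u_1,u_2,u_3)\|_Y\lesssim\sum_{j=1}^3\|u_j\|_Y\prod_{k\neq j}[u_k]\quad\text{for }u_1,u_2,u_3\in Y.
\end{equation}
For $A=\Tm$ we have $\HH^\sigma=H^\sigma$ with equivalent norms, so Lemma \ref{lem-half} gives \eqref{eq-H} for $s=1/2$.

By \eqref{eq-H}, the trilinear map $J$ is bounded on $Y$. Thus $F:Y\to Y$ has Lipschitz constant at most $CR^2$ on the ball $\{\|u\|_Y\leq R\}$. Substitute $v(t):=e^{itA}u(t)$. This substitution and its inverse preserve the class $C^0([0,T);Y)\cap C^1([0,T);\HH^{s-1})$, and $\dot v=e^{itA}(\dot u+iAu)$ holds in $\HH^{s-1}$. Hence a function $u$ in this class solves $i\dot u=Au+F(u)$, $u(0)=u_0$, if and only if
\begin{equation}\label{eq-ode}
\dot v=-ie^{itA}F(e^{-itA}v),\qquad v(0)=u_0 .
\end{equation}
The right side of \eqref{eq-ode} is a continuous $Y$-valued function of $(t,v)\in\RR\times Y$. Integrating in time, we see that such solutions $v$ belong to $C^1([0,T);Y)$. So \eqref{eq-ode} is an ordinary differential equation in $Y$, whose vector field vanishes at $v=0$ and is $CR^2$-Lipschitz on the ball of radius $R$, uniformly in $t$.

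The Picard--Lindel\"of theorem now yields a unique maximal solution. Starting from any time at which $\|v\|_Y\leq R$, it exists for a further time at least $c_0R^{-2}$, with a fixed $c_0>0$. If $T<\infty$, it follows that
\[
\|u(t)\|_Y^2=\|v(t)\|_Y^2\geq\frac{c_0}{T-t}\to\infty\qquad\text{as }t\uparrow T .
\]
Next, let $T_1<T$ and $R:=1+\max_{[0,T_1]}\|u\|_Y$. As long as a second solution $\tilde u$ stays in the ball of radius $R$, Gronwall's lemma gives
\[
\|\tilde u(t)-u(t)\|_Y\leq e^{CR^2t}\|\tilde u_0-u_0\|_Y,\qquad t\leq T_1 .
\]
If $\|\tilde u_0-u_0\|_Y<e^{-CR^2T_1}$, then $\tilde u$ cannot reach the boundary of the ball up to time $T_1$. So it exists on $[0,T_1]$ and obeys this estimate there. Theorem \ref{th-lwp} is proved. \qed

\medskip
We record one more consequence of \eqref{eq-H}. Since $\|F(u)\|_Y\lesssim[u]^2\|u\|_Y$, Gronwall's lemma applied to \eqref{eq-ode} gives
\begin{equation}\label{eq-gron}
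\|u(t)\|_Y\leq\|u_0\|_Y\exp\Big(C\int_0^t[u(t')]^2\,dt'\Big).
\end{equation}
In particular, \emph{$T=\infty$ whenever $[u(t)]$ is bounded on $[0,T)$.}

\subsection{Proof of Theorem \ref{th-gwp} (Global Well-Posedness)}

\subsubsection*{Step 1: Conservation Laws}

We keep the setting of \eqref{eq-H}, with $s=1/2$. The bracket $\langle\cdot,\cdot\rangle$ extends to the duality between $Y=\HH^{1/2}$ and $\HH^{-1/2}$, and the energy is
\[
E(u):=\frac12\langle u,Au\rangle+P(u),\qquad P(u):=\frac\lambda4\int(W\ast|u|^2)|u|^2\,dx .
\]

\begin{lemma}\label{lem-con}
The quantities $\|u(t)\|_2$ and $E(u(t))$ are constant on $[0,T)$.
\end{lemma}

\begin{proof}
We have $\|u\|_2=\|v\|_2$ and $\langle u,Au\rangle=\langle v,Av\rangle$, and $v$ is of class $C^1$ with values in $Y$. Therefore \eqref{eq-ode} gives
\[
\frac12\frac{d}{dt}\|u\|_2^2=\im\langle u,F(u)\rangle=0,\qquad
\frac12\frac d{dt}\langle u,Au\rangle=\re\langle Av,\dot v\rangle=\im\langle Au,F(u)\rangle .
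\]
Because $W$ is even, all $f,g\in Y$ satisfy
\begin{align*}
P(g)-P(f)&=\frac\lambda4\int\big(W\ast(|f|^2+|g|^2)\big)\big(|g|^2-|f|^2\big)\,dx\\
&=\re\Big\langle\frac\lambda4\big(J(f,f,f+g)+J(g,g,f+g)\big),\,g-f\Big\rangle .
\end{align*}
Take $f=u(t)$ and $g=u(t+\varepsilon)$, divide by $\varepsilon$, and let $\varepsilon\to0$. The first entry of the bracket tends to $F(u(t))$ in $Y$ by \eqref{eq-H}, while $(g-f)/\varepsilon\to\dot u(t)$ in $\HH^{-1/2}$. Hence
\[
\frac d{dt}P(u)=\re\langle F(u),-iAu-iF(u)\rangle=-\im\langle Au,F(u)\rangle,
\]
and the two parts of $\frac{d}{dt}E(u)$ cancel.
\end{proof}

\subsubsection*{Step 2: A-Priori Bounds}

The assertions of Theorem \ref{th-gwp} about $Q$ are proved in Lemma \ref{lem-Q} below. Put $\kappa:=0$ if $\lambda\geq0$, and $\kappa:=\|u_0\|_2^2/\|Q\|_2^2$ if $\lambda<0$. Then
\begin{equation}\label{eq-P}
2P(u(t))\geq-\kappa[u(t)]^2 .
\end{equation}
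For $\lambda\geq0$ this is clear. For $\lambda<0$ we use $W\leq|x|^{-1}$, the definition \eqref{eq-K}, and $\|u(t)\|_2=\|u_0\|_2$ to get
\[
-2P(u)\leq\frac{|\lambda|}2D(u)\leq\frac{|\lambda|}{2K}\|u_0\|_2^2\,[u]^2=\kappa[u]^2 .
\]
For $A=\Tm$ we have $\langle u,Au\rangle\geq[u]^2$, so Lemma \ref{lem-con} and \eqref{eq-P} imply
\begin{equation}\label{eq-apriori}
(1-\kappa)[u(t)]^2\leq2E(u_0).
\end{equation}
In both cases i) and ii) we have $\kappa<1$. Thus $T=\infty$ by \eqref{eq-gron}. \qed

\subsection{Proof of Theorem \ref{th-reg} (Higher Regularity)}

It suffices to use differences of higher order in the proof of Lemma \ref{lem-half}.

\begin{lemma}\label{lem-s}
For $A=\Tm$ and every $s\geq1/2$, the space $Y=H^s$ satisfies \eqref{eq-H}.
\end{lemma}

\begin{proof}
Fix an integer $n>s$. Applying \eqref{eq-tel} $3n$ times, we write $\delta_h^{3n}J(u_1,u_2,u_3)$ as a sum of $3^{3n}$ terms
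\[
J\big(\tau_h^{l_1}\delta_h^{n_1}u_1,\ \tau_h^{l_2}\delta_h^{n_2}u_2,\ \tau_h^{l_3}\delta_h^{n_3}u_3\big),\qquad n_1+n_2+n_3=3n .
\]
In each term choose $j$ with $n_j\geq n$, and use \eqref{eq-L2} with this index. The operator $\tau_h$ preserves $\|\cdot\|_2$ and $[\,\cdot\,]$, and $\delta_h$ at most doubles them. Therefore, uniformly in $h$,
\[
\|\delta_h^{3n}J(u_1,u_2,u_3)\|_2\lesssim\sum_{j=1}^3\|\delta_h^nu_j\|_2\prod_{k\neq j}[u_k].
\]
Take the norm in $L^2(|h|^{-3-2s}dh)$. By \eqref{eq-diff}, used with order $3n$ on the left and $n$ on the right,
\[
[J(u_1,u_2,u_3)]_s\lesssim\sum_{j=1}^3[u_j]_s\prod_{k\neq j}[u_k].
\]
Adding \eqref{eq-L2} gives the claim.
\end{proof}

Step 2 of Section \ref{sec-lwp} now gives local well-posedness in $H^s$. An $H^s$-solution is also an $H^{1/2}$-solution, so it satisfies \eqref{eq-apriori}. Under condition i) or ii) it is therefore global, by \eqref{eq-gron} with $Y=H^s$. \qed

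\subsection{Proof of Theorem \ref{th-V} (External Potentials)}

On $X$ consider the quadratic form $q(u):=\|(-\Delta+m^2)^{1/4}u\|_2^2+\int V|u|^2\,dx$. By Assumption \ref{ass-V},
\begin{equation}\label{eq-q}
(1-a)[u]^2+\|V_+^{1/2}u\|_2^2\leq q(u)+b\|u\|_2^2\lesssim\|u\|_X^2 .
\end{equation}
Hence $q(u)+(b+1)\|u\|_2^2$ is equivalent to $\|u\|_X^2$, and $q$ is closed and bounded below. It is densely defined because $C_0^\infty\subset X$. Such a form is the form of a unique self-adjoint operator $A$, whose form domain is the domain of $q$; see \cite[Section VI.2]{Kat80}. This $A$ is the form sum $\Tm+V$. With $c=b+1$ we have $\HH^{1/2}=X$ and $\HH^{-1/2}=X^*$.

By \eqref{eq-cs} and \eqref{eq-kato},
\[
\|V_+^{1/2}J(u_1,u_2,u_3)\|_2\leq\frac\pi2[u_1][u_2]\,\|V_+^{1/2}u_3\|_2 .
\]
Together with Lemma \ref{lem-half}, this shows that $Y=X$ satisfies \eqref{eq-H}. So the local theory of Section \ref{sec-lwp} and Lemma \ref{lem-con} apply. Finally, \eqref{eq-q} and \eqref{eq-P} give
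\[
(1-a-\kappa)[u(t)]^2\leq2E(u_0)+b\|u_0\|_2^2 .
\]
In both cases i) and ii) we have $\kappa<1-a$, and \eqref{eq-gron} yields $T=\infty$. \qed

\appendix

\section{Appendix}\label{sec-app}

\subsection{Fractional Sobolev Norms}\label{app-calc}

Let $\hat f$ denote the unitary Fourier transform. By the theorems of Plancherel and Tonelli, the left side of \eqref{eq-diff} equals
\[
\int|\hat f(\xi)|^2\int\frac{|e^{ih\cdot\xi}-1|^{2n}}{|h|^{3+2s}}\,dh\,d\xi .
\]
The inner integral converges because $0<s<n$. By rotation and scaling it equals $c_{n,s}|\xi|^{2s}$, which proves \eqref{eq-diff}.

Inequality \eqref{eq-kato} can be found in \cite[Section V.5.4]{Kat80}. For completeness we recall the usual proof by the Schur test; cf.\ \cite[Chapter 8]{LS10}. By translation, density and Fatou's lemma, we may assume that $x=0$ and that $u$ is a Schwartz function. We use
\[
2|\hat u(p)||\hat u(q)|\leq\frac{|p|^2}{|q|^2}|\hat u(p)|^2+\frac{|q|^2}{|p|^2}|\hat u(q)|^2
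\qquad\text{and}\qquad
\int\frac{dq}{|q|^2|p-q|^2}=\frac{\pi^3}{|p|},
\]
the latter being the Fourier transform of the identity $|y|^{-1}|y|^{-1}=|y|^{-2}$. They give
\[
\int\frac{|u(y)|^2}{|y|}\,dy=\frac1{2\pi^2}\iint\frac{\overline{\hat u(p)}\,\hat u(q)}{|p-q|^2}\,dp\,dq
\leq\frac1{2\pi^2}\iint\frac{|p|^2|\hat u(p)|^2}{|q|^2|p-q|^2}\,dq\,dp=\frac\pi2[u]^2 .
\]

\subsection{Ground States}\label{app-ground}

We use four textbook facts from \cite{LL01}.
\begin{enumerate}
\item[a)] The symmetric-decreasing rearrangement $u^*$ of $|u|$ satisfies $\|u^*\|_2=\|u\|_2$, $D(u^*)\geq D(u)$ and $[u^*]\leq[u]$ (Sections 3.3, 3.7, 7.13 and 7.17).
\item[b)] If $u$ is radial, then $\Phi_u(x)\leq\|u\|_2^2/|x|$ (Newton's theorem, Section 9.7).
\item[c)] Weak convergence in $H^{1/2}$ implies strong convergence in $L^2_{\mathrm{loc}}$ (Section 8.6).
\item[d)] For $t>0$, the operator $e^{-t\sqrt{-\Delta}}$ is convolution with $\pi^{-2}t(t^2+|x|^2)^{-2}$ (Section 7.11). Hence $(\Tz+1)^{-1}=\int_0^\infty e^{-t}e^{-t\sqrt{-\Delta}}\,dt$ has a strictly positive kernel.
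\end{enumerate}

\begin{lemma}\label{lem-Q}
Let $\lambda<0$. There is a smooth, radial, nonincreasing ground state. Every ground state satisfies $\|Q\|_2^2=2K/|\lambda|$, and $K>2/\pi$.
\end{lemma}

\begin{proof}
\emph{A minimizer.} By \eqref{eq-kato} we have $K\geq2/\pi$. The quotient $\KK$ does not increase under rearrangement, and it is invariant under $u\mapsto\alpha u(\beta\,\cdot)$ for $\alpha,\beta>0$. So there are symmetric-decreasing functions $u_n$ with
\[
[u_n]=\|u_n\|_2=1,\qquad D(u_n)\to1/K .
\]
Along a subsequence, $u_n\to u$ weakly in $H^{1/2}$, strongly in $L^2_{\mathrm{loc}}$, and almost everywhere. The limit is symmetric-decreasing, with $[u]\leq1$ and $\|u\|_2\leq1$. By \eqref{eq-kato} and b), we have $\Phi_{u_n}+\Phi_u\leq\min\{\pi,2/|x|\}$. Hence, for every $R>0$,
\[
|D(u_n)-D(u)|=\Big|\int(\Phi_{u_n}+\Phi_u)(u_n^2-u^2)\,dx\Big|\leq\pi\int_{|x|<R}|u_n^2-u^2|\,dx+\frac4R .
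\]
Letting $n\to\infty$ and then $R\to\infty$, we find $D(u)=1/K$. The definition of $K$ now forces $[u]=\|u\|_2=1$, and $u$ is a minimizer.

\emph{The equation.} If $w$ is any minimizer, then differentiating $\log\KK$ at $w$ gives
\begin{equation}\label{eq-EL}
\Tz w+\frac{[w]^2}{\|w\|_2^2}\,w=\frac{2K}{\|w\|_2^2}\,\Phi_ww\qquad\text{in }H^{-1/2}.
\end{equation}
For $w=u$ this reads $u=2K(\Tz+1)^{-1}(\Phi_uu)$. By Lemma \ref{lem-s} with $\mu=0$, the property $u\in H^s$ implies $u\in H^{s+1}$ for each $s\geq1/2$, so $u$ is smooth. By d), it is positive almost everywhere, and hence everywhere because it is nonincreasing. Thus $Q:=(2K/|\lambda|)^{1/2}u$ is a ground state.

\emph{The constant.} Let $Q$ be any ground state. The function $\Phi_Q$ is not almost everywhere constant, since $-\Delta\Phi_Q=4\pi Q^2$ in the sense of distributions. Subtracting \eqref{eq-Q} from \eqref{eq-EL} with $w=Q$, and dividing by $Q>0$, we obtain
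\[
\frac{[Q]^2}{\|Q\|_2^2}-1=\Big(\frac{2K}{\|Q\|_2^2}-|\lambda|\Big)\Phi_Q .
\]
So the coefficient of $\Phi_Q$ vanishes, that is, $\|Q\|_2^2=2K/|\lambda|$. For the same reason, the bound $\Phi_Q\leq\frac\pi2[Q]^2$ is strict on a set of positive measure. Integrating it against $Q^2>0$ gives $D(Q)<\frac\pi2[Q]^2\|Q\|_2^2$, which means $K>2/\pi$.
\end{proof}

\begin{thebibliography}{CGWY26}

\bibitem[BFG25]{BFG25} S.~Breteaux, J.~Faupin and V.~Grasselli, \emph{Propagation estimates for the boson star equation}, arXiv:2512.20718.

\bibitem[CW90]{CW90} T.~Cazenave and F.~B.~Weissler, \emph{The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$}, Nonlinear Anal. \textbf{14} (1990), 807--836.

\bibitem[CGWY26]{CGWY26} P.~Chen, Q.~Guo, J.~Wei and Y.~Yu, \emph{Uniqueness and nondegeneracy of ground state for the $L^2$-critical boson star equation}, arXiv:2609.23771.

\bibitem[CO06]{CO06} Y.~Cho and T.~Ozawa, \emph{On the semirelativistic Hartree-type equation}, SIAM J. Math. Anal. \textbf{38} (2006), 1060--1074.

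\bibitem[CHS16]{CHS16} W.~Choi, Y.~Hong and J.~Seok, \emph{Optimal convergence rate of nonrelativistic limit for the nonlinear pseudo-relativistic equations}, arXiv:1610.06030.

\bibitem[ES07]{ES07} A.~Elgart and B.~Schlein, \emph{Mean field dynamics of boson stars}, Comm. Pure Appl. Math. \textbf{60} (2007), 500--545.

\bibitem[FL07]{FL07} J.~Fr\"ohlich and E.~Lenzmann, \emph{Blowup for nonlinear wave equations describing boson stars}, Comm. Pure Appl. Math. \textbf{60} (2007), 1691--1705.

\bibitem[HL14]{HL14} S.~Herr and E.~Lenzmann, \emph{The Boson star equation with initial data of low regularity}, Nonlinear Anal. \textbf{97} (2014), 125--137; arXiv:1305.6392.

\bibitem[Kat80]{Kat80} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1980.

\bibitem[Len07]{Len07} E.~Lenzmann, \emph{Well-posedness for semi-relativistic Hartree equations of critical type}, Math. Phys. Anal. Geom. \textbf{10} (2007), 43--64; arXiv:math/0505456.

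\bibitem[Lie77]{Lie77} E.~H.~Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Stud. Appl. Math. \textbf{57} (1977), 93--105.

\bibitem[LL01]{LL01} E.~H.~Lieb and M.~Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem[LS10]{LS10} E.~H.~Lieb and R.~Seiringer, \emph{The Stability of Matter in Quantum Mechanics}, Cambridge University Press, 2010.

\bibitem[LY87]{LY87} E.~H.~Lieb and H.-T.~Yau, \emph{The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics}, Comm. Math. Phys. \textbf{112} (1987), 147--174.

\bibitem[Oza06]{Oza06} T.~Ozawa, \emph{Remarks on proofs of conservation laws for nonlinear Schr\"odinger equations}, Calc. Var. Partial Differential Equations \textbf{25} (2006), 403--408.

\bibitem[Seg63]{Seg63} I.~Segal, \emph{Non-linear semi-groups}, Ann. of Math. (2) \textbf{78} (1963), 339--364.

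\bibitem[Tri83]{Tri83} H.~Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem[Wei83]{Wei83} M.~I.~Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. \textbf{87} (1983), 567--576.

\end{thebibliography}

\end{document}
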